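\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\ZZ{{\mathbb Z}}\def\QQ{{\mathbb Q}}\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}\def\GG{{\mathbb G}}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cG{\mathcal G}\def\cI{\mathcal I}\def\cK{\mathcal K}\def\cO{\mathcal O}
\def\cR{\mathcal R}\def\cT{\mathcal T}\def\cU{\mathcal U}\def\cV{\mathcal V}
\def\fB{\mathfrak B}\def\fE{\mathfrak E}\def\fP{\mathfrak P}
\def\fS{\mathfrak S}\def\fV{\mathfrak V}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
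\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Grothendieck rings of stable map spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present by explicit generators and relations, over the integers, the Grothendieck ring of the stack of genus zero stable maps to $\PP^n$, and more generally to any $SL_N$--flag variety, for every degree and every number of marked points. Presentations of the rational Chow and cohomology rings follow by taking the Chern character.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a flag variety and $d$ a curve class on it. Genus zero stable maps of class $d$ with $m\geq0$ marked points form a smooth and proper Deligne--Mumford stack $\ol M=\ol M_{0,m}(X,d)$. Its Grothendieck ring $K(\ol M)$ is a finer invariant than its rational cohomology. The cohomology ring is one local factor of $K(\ol M)\otimes\QQ$, and the other factors record automorphisms of stable maps. For instance, $\ol M_{0,0}(\PP^2,2)$ has total Betti number $12$, while the divisor of double lines raises the rank of its Grothendieck ring to $21$.

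A.~M.~Musta\c{t}\v{a} and A.~Musta\c{t}\v{a} presented a $\QQ$--algebra whose $S_d$--invariants form the cohomology ring of $\ol M_{0,0}(\PP^n,d)$ (\cite{MM}, Theorem 3.3; see \cite{MM1}, \cite{MM2} for marked points). This extends work of Keel \cite{Ke} and of Behrend and O'Halloran \cite{BO}. Oprea \cite{O} showed that the rational cohomology is tautological for all $SL_N$--flag varieties, and Bae and Schmitt \cite{BS} presented the rational Chow groups of the stacks of genus zero prestable curves. Over the integers, Cavalieri and Fulghesu computed the Chow ring of the open stratum $M_{0,0}(\PP^n,d)$ for $d$ odd or $d=2$ (\cite{CF1}, \cite{CF2}). The Grothendieck ring of $\ol M_{0,m}$, where the target is a point, is presented in \cite{LLPP}.

We lift the presentation theorem of \cite{MM} to integral $K$--theory. To each decorated tree we attach a tuple of characters, by the closed formula (2.1). These tuples span a ring $\cR$, and Theorem 3.1 states that
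$$K(\ol M_{0,m}(\PP^n,d))=\cR/(\cC+\cI)\qquad\mbox{for all } m,n,d.$$
Both ideals are given by the same formula. The ideal $\cC$ is independent of $n$ and expresses that the special points of a curve are distinct. The ideal $\cI$ comes from the relation $(1-[\cO(-1)])^{n+1}=0$ on the target. The relations of \cite{MM} divide in the same way. Here, however, tensor powers of the relations must be included with their permutation actions, and Example 3.2 shows that they are needed even over $\QQ$.

Theorem 4.4 gives the presentation for every $SL_N$--flag variety, and Corollary 4.5 deduces those of the rational Chow and cohomology rings. For the other homogeneous spaces we obtain generators and a numerical criterion for relations (Proposition 4.6), but no explicit list of relations.

The pattern of an open embedding followed by an envelope of the complement is that of \cite{CF1}, and of \cite{EH} in $K$--theory. The tensor powers are Atiyah's power operations \cite{A}, which were brought to stable maps by Givental \cite{Gi}. Other borrowed arguments are credited where they occur.

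\section{Definition of tautological classes}

Stacks are algebraic, quasi-separated and of finite type over $\CC$, with affine stabilizers. All functors are derived. We write $G_0(Y)$ for the Grothendieck group of coherent sheaves. When $Y$ is smooth this is a ring, denoted by $K(Y)$. A complex which is exact outside a closed substack $Z$ has a class in $G_0(Z)$.

We use two standard facts (\cite{T1}, \cite{Kh}). The first is the localization sequence
$$G_0(Z)\to G_0(Y)\to G_0(Y\setminus Z)\to0.$$
Thus, given a filtration by closed substacks $Y_a$, classes on the $Y_a$ span $G_0(Y)$ as soon as their restrictions span each $G_0(Y_a\setminus Y_{a-1})$. The second is that pullback to an affine bundle is onto. The same then holds for a torsor under a vector bundle stack $[E^1/E^0]$, since over suitable strata it is a gerbe with unipotent band over an affine bundle. A composition of such torsors and open embeddings will be called \emph{elementary}. Pullback by an elementary morphism is onto.

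\begin{lemma}
Let $f:Y'\to Y$ be proper and representable. Assume that every reduced fiber has $R\Gamma(\cO)=\CC$. Then $f_*:G_0(Y')\to G_0(Y)$ is onto.
\end{lemma}

\begin{proof}
We may take both stacks reduced and, by noetherian induction, replace $Y$ with a nonempty open substack. Then we may assume $f$ flat with reduced fibers. In this case $f_*\cO=\cO$, so $f_*f^*$ is the identity.
\end{proof}

Let a finite group $\Gamma$ act on a smooth stack $Y$. A \emph{family} on $Y$ is a $\Gamma$--set $I$ with an equivariant complex $(F_i)_{i\in I}$ on $I\times Y$. Take a homomorphism of finite groups $H\to\Gamma$, not necessarily injective, a representation $\rho$ of $H$, and a finite $H$--set $J$ with an equivariant map to $I$. We call
$$\rho\otimes\bigotimes_{j\in J}F_j$$
a \emph{monomial}. It is a complex on $[Y/H]$, where $H$ permutes the factors with the usual sign rule. For a homomorphism $H\to H_0$ over $\Gamma$, the \emph{transfer} is the pushforward by $[Y/H]\to[Y/H_0]$. It takes invariants under the kernel and then induces. By base change, a product of transfers of monomials is a sum of transfers of their tensor products. The family \emph{generates} $Y$ if transfers of monomials span $K([Y/H_0])$ for every $H_0\to\Gamma$.

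\begin{lemma}
(i) The span of the transfers of monomials does not grow if the family is enlarged by tensor products, shifts, Schur functors, or cones of equivariant maps.

(ii) Let $H_0$ permute a finite set of groups $G_i$, each a product of general linear groups. Every representation of $(\prod G_i)\rtimes H_0$ is a sum of transfers of representations $\rho\otimes\bigotimes_iW_i$, with $W_i$ irreducible for $G_i$. In particular, a product of stacks $BGL_r$ is generated by its universal bundles and their duals.
\end{lemma}

\begin{proof}
(i) Tensor products enlarge $J$, and shifts twist $\rho$ by a sign character. Schur functors of degrees $n_j$ are obtained by transfer from $(\prod_jS_{n_j})\rtimes H$. The product $\bigotimes_j\Cone(F_j\to F'_j)$ has an equivariant filtration with graded pieces
$$\bigoplus_{A\subset J,\ |A|=a}\ \bigotimes_{j\in A}F_j[1]\otimes\bigotimes_{j\notin A}F'_j.$$
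These are sums of transfers from the stabilizers of the subsets $A$.

(ii) Decompose the representation into isotypic components for $\prod G_i$ and group them into $H_0$--orbits. The last assertion then follows from (i).
\end{proof}

Fix $m\geq0$ and $G=GL_{r_1}\times\dots\times GL_{r_k}$. A \emph{tree} has $m$ numbered legs and a degree $\mu_v\in\ZZ^k$ at each vertex $v$. Its \emph{flags} are its legs and half-edges. A \emph{contraction} $\sigma\to\tau$ collapses some edges and adds degrees. Isomorphisms count as contractions.

Let $\fB$ be an open substack of finite type in the stack of $m$--pointed prestable genus zero curves with vector bundles $E_1,\dots,E_k$ of ranks $r_1,\dots,r_k$. It is smooth over the stack of curves. Each of its points has a dual tree, labelled by the degrees of the $E_i$. Let
$$\xi_\tau:\ol\fB_\tau\to\fB$$
be the finite gluing map whose source parametrizes objects with a contraction of their dual tree onto $\tau$. The group $\Aut\tau$ acts on $\ol\fB_\tau$. Over $\ol\fB_\tau$ we have a subcurve $C_v$ for each vertex, a node $C_e$ for each edge, and a section $p_h$ of $C_v$ for each flag $h$ at $v$. For a vertex or edge $x$ and a complex $F$ on $C_x$, let $\kappa_x(F)$ be the pushforward of $F$ to $\ol\fB_\tau$. This is the $K$--theoretic form of the classes $k_h(\alpha)$ of \cite{MM}.

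A \emph{basic bundle} on $C_v$ is one of the form
$$W\otimes\omega_{C_v}^{a}\Big(\sum_{h\text{ at }v}c_hp_h\Big),\qquad a,c_h\in\ZZ,$$
where $W$ is associated to $(E_i)_i$ by an irreducible representation of $G$. The basic bundles on $C_e$ are the bundles $W$.

\begin{definition}
A \emph{decorated tree} $\delta$ is a tree $\tau$ with a monomial, for some $H\to\Aut\tau$, in the complexes $\kappa_x(F)$ with $F$ basic. Its tautological class is
$$[\delta]=\Big(\xi_{\tau*}\Big(\rho\otimes\bigotimes_{j\in J}\kappa_{x_j}(F_j)\Big)\Big)^H\in K(\fB).$$
Suppose that an invariant list of complexes $\cA$ on the $C_x$ is given. A \emph{relation} for this list is defined in the same way, except that for $j$ in a nonempty $H$--stable subset of $J$, the factor $F_j$ is a basic bundle tensored with a member of the list.
\end{definition}

Our first list is independent of the target. For a set $A$ of flags at $v$, put
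$$\cD_A=\bigotimes_{h\in A}[\cO(-p_h)\to\cO]\quad\mbox{on }C_v.$$
This complex is exact when $|A|\geq2$, because the sections $p_h$ are disjoint. The relations for the complexes $\cD_A$ with $|A|\geq2$ will be called \emph{collision relations}.

\section{Structure of the universal rings}

\begin{notation}
Let $\fB_\tau\subset\ol\fB_\tau$ be the open substack where all $C_v$ are smooth. The stacks $[\fB_\tau/\Aut\tau]$ stratify $\fB$. Let
$$p:\fB'_\tau=\prod_vC_v\to\fB_\tau$$
be the fiber product, with universal points $q_v\in C_v$. The \emph{basic family} on $\fB'_\tau$ consists of the complexes $\kappa_x(F)$ and the fibers $F|_{q_v}$, for $F$ basic. Given a list of complexes $\cA$, a \emph{null monomial} is a basic monomial tensored with a nonempty equivariant product of factors $\kappa_x(\cA)$ and $\cA|_{q_v}$, with at most one factor of the second kind for each $v$.
\end{notation}

\begin{lemma}
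The map $p_*$ is onto on equivariant $G_0$, after any base change. It takes basic monomials to combinations of decorated trees, and null monomials to combinations of relations, all restricted to the stratum of $\tau$. The latter identities hold with supports.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma 1.1. By Lemma 1.2 (ii), a monomial in the fibers $F|_{q_v}$ is a direct sum of transfers of monomials with exactly one basic bundle at each vertex. Now apply the K\"unneth and projection formulas.
\end{proof}

\begin{proposition}
The classes $[\delta]$ span $K(\fB)$. For any smooth stack $Y$, they span $K(Y\times\fB)$ over $K(Y)$.
\end{proposition}

\begin{proof}
By localization and Lemma 2.1, it is enough to show that the basic family generates $\fB'_\tau$. We construct this stack, equivariantly, by elementary morphisms over a product of stacks $BGL_r$.
\begin{enumerate}
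\item A pointed line $(C_v,q_v)$ has automorphism group $\GG_a\rtimes\GG_m$. Its choice is elementary over that of the line $\omega|_{q_v}$.
\item A point $p_h\in C_v$ amounts to the line $\cO(q_v)|_{p_h}=\cO(p_h)|_{q_v}$ and a nonzero map to it from $H^0(\cO(q_v))$.
\item A coherent sheaf $\cG$ on $C_v$ in a bounded family has, for $c\gg0$, a canonical resolution
$$0\to H^0(\cG((c-1)q_v))\otimes\omega(q_v)\to H^0(\cG(cq_v))\otimes\cO\to\cG(cq_v)\to0.$$
So $\cG$ amounts to two vector spaces and a point in an open subset of a linear space of maps, as in \cite{S} and \cite{La}. We apply this to each $E_i|_{C_v}$.
\item The gluing at an edge $e$ amounts to vector spaces $E_i|_{C_e}$ and isomorphisms from them to the fibers on the two branches.
\end{enumerate}
The remaining conditions are open. By Lemma 1.2 (ii), the vector spaces just listed and their duals generate $\fB'_\tau$. The filtration by order of pole makes $H^0(E_i(cq_v))$ an iterated cone of $\kappa_v(E_i)$ and of fibers $E_i\otimes\omega^{-a}|_{q_v}$. For its dual we use $\kappa_v(E_i)^\vee=\kappa_v(E_i^\vee\otimes\omega)[1]$. Lemma 1.2 (i) gives the first assertion.

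A factor $Y$ only contributes coefficients, since a sheaf on $Y\times B\Lambda$, with $\Lambda$ reductive, is a sum of external products.
\end{proof}

For the rest of this section all $r_i=1$, and we write $L_1,\dots,L_k$ for the bundles. Let $\cT$ be a finite set of trees closed under contraction, and let $\fP$ be the stack of all objects with dual tree in $\cT$.

\begin{notation}
Let $\sigma\in\cT$, and let $\epsilon$ be a choice of $p_h\in\{0,\infty\}$ for each flag $h$ of $\sigma$. Let $P_\sigma$ be a product of copies of $\PP^1$, one for each vertex $u$, and let $L_a$ be the line bundle on it of multidegree $(\mu_{u,a})_u$. We also regard $p_h$ as a divisor on $P_\sigma$, pulled back from the factor at the vertex of $h$. Let $T_\sigma$ be the torus which rotates the factors and scales the $L_a$, and put
$$\Gamma_{\sigma,\epsilon}=T_\sigma\rtimes\Aut(\sigma,\epsilon),\qquad \Pi=\prod_{\sigma,\epsilon}R(\Gamma_{\sigma,\epsilon}).$$
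This is a finite product of rings of characters.

For a contraction $c:\sigma\to\tau$ and a vertex or edge $x$ of $\tau$, put
\begin{gather*}
N_c=\bigoplus_{\{h,h'\}\text{ not collapsed}}T_{p_h}\PP^1\otimes T_{p_{h'}}\PP^1,\\
\cE_{c,x}=\bigoplus_{\{h,h'\}\text{ collapsed}}\cO(p_h+p_{h'})\ \oplus\ \bigoplus_{v\neq x}\cO(p_{h(v,x)}).
\end{gather*}
Here $\{h,h'\}$ runs over edges of $\sigma$, $v$ runs over vertices of $\tau$, and $h(v,x)$ is the flag at $v$ pointing towards $x$. We read a basic bundle on $C_x$ as a line bundle on $P_\sigma$, with $\omega_{P_\sigma}\otimes\det\cE_{c,x}$ in place of $\omega_{C_x}$. Finally, $\Lambda^\bullet$ stands for $\bigoplus_i\Lambda^i[i]$.
\end{notation}

\begin{definition}
The \emph{character} of a decorated tree, or of a relation, is the element of $\Pi$ whose component at $(\sigma,\epsilon)$ is the class of
\begin{equation}
\Big(\bigoplus_{c:\sigma\to\tau}\rho\otimes\Lambda^\bullet N_c^\vee\otimes\bigotimes_{j\in J}R\Gamma\big(P_\sigma,\,F_j\otimes\Lambda^\bullet\cE_{c,x_j}^\vee\big)\Big)^H.
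\end{equation}
Let $\cR\subset\Pi$ be the subgroup spanned by the characters of decorated trees, and $\cC$ the subgroup spanned by those of collision relations.
\end{definition}

Formula (2.1) involves only the cohomology of line bundles on products of projective lines.

\begin{theorem}
The group $\cR$ is a subring of $\Pi$, and $\cC$ is an ideal in $\cR$. Sending the character of $\delta$ to $[\delta]$ defines a ring isomorphism $\cR/\cC\cong K(\fP)$.
\end{theorem}

\begin{proof}
We embed $\fP$ in a smooth stack $\fV$ on which special points may collide, and show that $K(\fV)=\cR$.

For $\sigma\in\cT$, let $\fV_\sigma$ be the smooth stack parametrizing:
\begin{itemize}
\item a smooth genus zero curve $\PP_u$ for each vertex $u$, with a point on it for each leg at $u$;
\item a divisor $D_e\subset\PP_u\times\PP_{u'}$ of bidegree $(1,1)$ for each edge $e$ with ends $u,u'$;
\item line bundles $L_a$ on $\prod_u\PP_u$, of multidegrees $(\mu_{u,a})_u$.
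\end{itemize}
A smooth $D_e$ is the graph of an isomorphism. Hence a contraction $\sigma\to\tau$ identifies $\fV_\tau$ with the open substack of $\fV_\sigma$ where the divisors of the collapsed edges are smooth.

We glue along all these embeddings. An isomorphism between objects of $\fV_\sigma$ and $\fV_{\sigma'}$ is given, Zariski locally on the base, by contractions $\sigma\to\tau\leftarrow\sigma'$ of edges with smooth divisors and an isomorphism of the resulting objects of $\fV_\tau$. Two such data are identified if they agree locally after further contraction. These isomorphisms are represented by a scheme with finitely many open charts, one for each diagram of contractions. So the associated stack $\fV$ is algebraic, and the $\fV_\sigma$ form an \'etale cover of it.

At a point of $\fV$, collapsing all edges with smooth divisors gives a tree $\tau$, its \emph{type}. A singular $D_e$ has the form $(p_h\times\PP_{u'})\cup(\PP_u\times p_{h'})$. Thus every flag of $\tau$ marks a point on the line of its vertex. The locus of type $\tau$ is $[\fS_\tau/\Aut\tau]$, where $\fS_\tau$ parametrizes the lines $\PP_v$, arbitrary points $p_h$ on them, and the bundles $L_a$. Its normal bundle is $\bigoplus_{\{h,h'\}}T_{p_h}\otimes T_{p_{h'}}$.

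A \emph{collision} is a coincidence of two points $p_h$ on one line. Let $C\subset\prod\PP_u$ be the intersection of the $D_e$. Without collisions, $C$ is a nodal curve with dual tree $\tau$, and the marked points lift uniquely to distinct smooth points of $C$. A collision of two half-edges gives $\dim C\geq2$. A collision of a leg with a half-edge makes the fiber of $C$ over that marked point infinite. It follows that the absence of collisions is an open condition, and that $C$ defines a morphism from this open substack to $\fP$.

To invert this morphism, take a family in $\fP$ near a fiber with dual tree $\tau$. \'Etale locally choose a section $x_v$ through a smooth point of each component. The bundle $\cO(x_v)$ defines a contraction onto a $\PP^1$--bundle $\PP_v$, independent of the choice. For adjacent $v,v'$, the kernel of
$$H^0(\cO(x_v))\otimes H^0(\cO(x_{v'}))\to H^0(\cO(x_v+x_{v'}))$$
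has rank one and defines $D_e$. The curve maps isomorphically to $\bigcap D_e$ on the given fiber, and hence nearby. The bundles $L_a$ extend uniquely to $\prod\PP_v$ with the prescribed multidegrees. Thus $\fP=\fV\setminus Z$, where $Z$ is the collision locus.

Next we extend the tautological classes. Let $\ol\fS_\tau\to\fV$ be the finite map which, over $\fV_\sigma$, is the disjoint union over $c:\sigma\to\tau$ of the loci where the divisors of the uncollapsed edges are singular. Over such a locus define $C_x\subset\prod\PP_u$ as the derived intersection of the divisors $D_e$, for $e$ collapsed, and $p_{h(v,x)}$, for $v\neq x$. Its structure sheaf is their Koszul complex. This definition is compatible with the gluing, because smooth divisors $D_e$ cut out the smaller product of lines regularly. The basic bundles and the complexes $\cD_A$ are defined on $C_x$, with $\omega$ given by adjunction. Over $\fP$ we recover the objects of Section 1. Over $\fS_\tau$ we have $C_v=\PP_v$, and Lemma 2.1 applies to $\fS'_\tau=\prod_v\PP_v\to\fS_\tau$ with the same proof.

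Decorated trees and relations thus have classes in $K(\fV)$, and collision relations have classes in $G_0(Z)$. Each pair $(\sigma,\epsilon)$ defines a morphism $B\Gamma_{\sigma,\epsilon}\to\fV$. By the self-intersection formula and base change, the pullback of our classes is (2.1).

\begin{claim}
The restriction $K(\fV)\to\Pi$ is injective.
\end{claim}

We use the criterion of Atiyah and Bott \cite{AB}. If the class $\lambda_{-1}(N^\vee)$ of each smooth stratum is not a zero divisor, then restriction to the strata is injective. This follows from localization and the formula $i^*i_*y=\lambda_{-1}(N^\vee)y$.

Let $N$ be a representation of $\Gamma_{\sigma,\epsilon}$ which is a sum of weight lines permuted by $\Aut(\sigma,\epsilon)$. On a coset $T_\sigma g$, the character of $\lambda_{-1}(N^\vee)$ is a product of factors $1-b\chi^{-1}$, one for each cycle of $g$ on the lines. Here $b$ is a constant and $\chi$ is the product of the weights in the cycle. So $\lambda_{-1}(N^\vee)$ is not a zero divisor if every such $\chi$ is nontrivial.

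Pullback from $[\fS_\sigma/\Aut\sigma]$ to $[\fS'_\sigma/\Aut\sigma]$ is injective. Stratify the latter by the set of flags that lie at the points $q_u$. Place $q_u$ and these flags at $\infty$, and the other flags at $0$. This gives a choice $\epsilon$. The stratum is elementary over $B\Gamma_{\sigma,\epsilon}$ and has a section, so its Grothendieck ring is $R(\Gamma_{\sigma,\epsilon})$. Its normal weights are tangent weights $\alpha_u$ at $\infty$, and no nonempty product of these is trivial. Therefore
$$K([\fS_\sigma/\Aut\sigma])\hookrightarrow\prod_\epsilon R(\Gamma_{\sigma,\epsilon}).$$

The normal weights of $\fS_\sigma$ in $\fV$ are $\alpha_u^{\pm1}\alpha_{u'}^{\pm1}$, one for each edge, with signs determined by $\epsilon$. Flags in one $g$--orbit have the same sign. Cancellation along a cycle would therefore require a power of $g$ to take $u$ to $u'$. But an automorphism of a finite tree fixes its center, so if it takes a vertex to a neighbor then it reverses the edge between them. In that case the two signs agree, and again nothing cancels. This proves the claim.

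It remains to show that decorated trees span $K(\fV)$ and that collision relations span $G_0(Z)$. Stratify $\fS'_\tau$ by the pattern of coincidences among the points $p_h$ and $q_v$. Since $\PP_v\setminus q_v$ is an affine line, each stratum is elementary over the choice of the lines $\omega|_{q_v}$ and
$$L_a|_{(q_v)_v}=\bigotimes_v(L_a|_{C_v})|_{q_v}\otimes\bigotimes_e\kappa_e(L_a^{-1}).$$
To check this equality, write $L_a$ as an external product. For the factor at a vertex $u$, each vertex $v\neq u$ cancels against its edge towards $u$. So the basic family generates each stratum.

Let $A_v$ be the set of flags lying at $q_v$, and let $A$ run over the other groups of coinciding flags at $v$. The closure of the stratum has structure sheaf
$$\bigotimes_v\Big(\cD_{A_v}|_{q_v}\otimes\bigotimes_A\kappa_v(\cD_A)\Big).$$
Expanding the complexes $\cD$ into their terms shows that the basic family generates $\fS'_\tau$. If the stratum lies over $Z$, one of the sets has at least two elements. Expanding only the factors whose sets have at most one element, we then obtain null monomials. Lemma 2.1 and localization finish the proof.
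\end{proof}

\section{Maps to $\PP^n$}

\begin{notation}
Take $k=1$ and write $L=L_1$. Let $\cT$ be the set of stable trees of total degree $d$: all degrees are nonnegative, and a vertex of degree zero has at least three flags. On each $C_x$ consider the complex
$$\cK=\Lambda^\bullet(\CC^{n+1}\otimes L^{-1}),$$
with zero differential. Its class is $(1-[L^{-1}])^{n+1}$. Let $\cI\subset\cR$ be the span of the characters of the relations for the complexes $\cK$.
\end{notation}

\begin{theorem}
For all $m,n,d\geq0$, the subgroup $\cC+\cI$ is an ideal of $\cR$, and the tautological classes give a ring isomorphism
$$\cR/(\cC+\cI)\cong K(\ol M_{0,m}(\PP^n,d)).$$
\end{theorem}

\begin{proof}
Let $\fE\to\fP$ be the vector bundle with fiber $H^0(C,L)^{n+1}$, so that $K(\fE)=K(\fP)=\cR/\cC$. The stable maps form the complement of the locus $Z$ where the $n+1$ sections have a common zero. Over $\fE$ we give $\cK$ the Koszul differential of these sections. Restriction to the zero section shows that this does not change the classes of the relations in $K(\fE)$. They now have classes in $G_0(Z)$, and we must show that they span it.

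Fix $\tau$, and let $Z'\subset\fE'$ be the pullback of $Z\subset\fE$ to $\fP'_\tau$. By localization and Lemma 2.1, it is enough to span $G_0([Z'/\Aut\tau])$ by transfers of null monomials. Let $B\subset C\times_{\fP'_\tau}\fE'$ be the scheme of common zeros, with Stein factorization $B\to\ol B\to\fE'$. The fibers of $\ol B$ are the sets of connected components of the base locus. Powers of $B$ and $\ol B$ are taken over $\fE'$, and powers of $C$ over $\fP'_\tau$.

\begin{claim}
For every $H\to\Aut\tau$ and every nonempty finite $H$--set $J$, the image of $G_0([\ol B^J/H])$ in $G_0([Z'/H])$ lies in the span of the transfers of null monomials.
\end{claim}

We argue by induction on $|J|$. A class supported on the diagonals of $\ol B^J$ is a sum of transfers of classes from $\ol B^{J'}$, for proper quotients $J'$ of $J$. So we may work modulo such classes. Let $B^\circ\subset B^J$ be the preimage of the complement of the diagonals. Its reduced fibers over that complement are products of points and connected genus zero curves. By Lemma 1.1, it is enough to find classes on $[B^J/H]$ which span $G_0([B^\circ/H])$ and push forward to transfers of null monomials.

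Consider a point of $B^\circ$, with base scheme $B_0\subset C$ and points $x_j$ in distinct connected components of $B_0$. The kernel of $L\to L|_{B_0}$ is a quotient of $\cO_C^{n+1}$, so its $H^1$ vanishes and $H^0(L)\to H^0(L|_{B_0})$ is onto. Since $L$ is globally generated and the $x_j$ lie in distinct components, the evaluation
$$H^0(C,L)\to\bigoplus_{j\in J}L|_{x_j}$$
is onto as well. Let $\Omega\subset C^J$ be the open substack where this evaluation is onto. Then $B^\circ$ is open in $B^J|_\Omega$. The latter is a vector bundle over $\Omega$, and its structure sheaf is resolved by $\bigotimes_j\cK|_{x_j}$. Hence $G_0([B^\circ/H])$ is spanned by the classes
\begin{equation}
y\otimes\bigotimes_{j\in J}\cK|_{x_j},
\end{equation}
where $y$ runs over any set of classes on $[C^J/H]$ which spans $G_0([\Omega/H])$.

Stratify $\Omega$ according to whether each $x_j$ is a node, a point $q_v$ which is not a node, or another point of some $C_v$. Each stratum is elementary over $\fP'_\tau$, and is open in a product of factors $C_e$, $\{q_v\}$ and $C_v$. The points $x_j$ are distinct on $\Omega$, so each $\{q_v\}$ occurs at most once. By the proof of Proposition 2.2, we may take for $y$ the transfers of the structure sheaves of these products, tensored with basic monomials. The pushforward of (3.1) then has factors $\kappa_e(\cK)$, $\cK|_{q_v}$ and $\kappa_v(\cK)$. It is the transfer of a null monomial, and the claim follows.

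Finally, take an integral closed substack of $[Z'/\Aut\tau]$. Over a dense open part of it, the reduction of $\ol B$ is finite \'etale of some degree $b\geq1$. The complement of the diagonals in $[\ol B^{\,b}/S_b]$, with its reduced structure, maps isomorphically onto this open part. By noetherian induction, the groups $G_0([\ol B^{\,b}/(\Aut\tau\times S_b)])$ together map onto $G_0([Z'/\Aut\tau])$. The theorem follows from the claim.
\end{proof}

The same proof applies when $\cT$ is any set of stable trees closed under contraction, and presents the corresponding open substack.

\begin{example}
Take $m=1$, $d\geq1$, and only the tree with one vertex. Then $\cR=\ZZ[x^{\pm1},z^{\pm1}]$, where $x$ is the fiber of $L^{-1}$ at the marked point and $z$ is the tangent line there. There are no collision relations. The classes $\kappa(F\otimes\cK)$ generate the same ideal as $(1-x)^{n+1}$ and
$$f=\kappa(\cK)=\frac{(1-xz^d)^{n+1}-z(1-x)^{n+1}}{1-z}.$$
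As the tree has no automorphisms, a general relation is a combination of multiples of Schur functors of these classes. Thus for the open stratum
$$K(M_{0,1}(\PP^n,d))=\ZZ[x^{\pm1},z^{\pm1}]/\big((1-x)^{n+1},\ \lambda^jf\ (j\geq1)\big).$$
The higher powers cannot be omitted. Take $n=1$, $d=2$ and set $x=1$. Then $f=(1-z)(1+z)^2$, while $\lambda^2f\equiv z-z^5$ modulo $f$. This is not a multiple of $f$, even over $\QQ$.
\end{example}

\section{Maps to flag varieties}

\begin{notation}
Let $X$ parametrize flags $0=S_0\subset S_1\subset\dots\subset S_k=\CC^N$, with $E_i=S_i/S_{i-1}$ of rank $r_i$, and let $\ol M=\ol M_{0,m}(X,d)$. A curve class is given by the integers $d_i=-\deg S_i$, with $d_0=d_k=0$. A tree of total class $d$ is \emph{stable} if its degrees are $\mu_{v,i}=d_{v,i-1}-d_{v,i}$ with all $d_{v,i}\geq0$ and $d_{v,0}=d_{v,k}=0$, and if every vertex with $d_v=0$ has at least three flags.

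Divide $\{1,\dots,N\}$ into blocks of sizes $r_1,\dots,r_k$. Let $\cT$ be the set of trees with degrees in $\ZZ^N$ whose block sums form a stable tree, and which satisfy $|\mu_{v,a}|\leq\sum_id_{v,i}$ for all $v$ and $a$. This set is finite and closed under contraction. Let $\fP$, $\cR$ and $\cC$ be attached to it as in Section 2.

Choose $\fB$ with only stable trees, and large enough to contain the image of $\ol M$ and the image of $\fP$ under the direct sum over each block. Call the latter map $\iota:\fP\to\fB$. On $\fB$ we write $S_i=E_1\oplus\dots\oplus E_i$. For a vertex $v$, the evaluation of sections defines a complex on $C_v$,
$$\cV_i=\big(\Cone(\kappa_v(S_i)\otimes\cO_{C_v}\to S_i)[-1]\big)^\vee.$$
The \emph{rank relations} are the relations for the list
$$\Sym^l\cV_i,\qquad 1\leq i\leq k,\quad l>d_{v,i}.$$
\end{notation}

\begin{lemma}
The map $K(\fB)\to K([\ol M/GL_N])$ is onto, and its kernel is spanned by the rank relations.
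\end{lemma}

\begin{proof}
Let $\fE\to\fB$ parametrize filtered bundles $S_1\subset\dots\subset S_k$ with graded pieces $E_i$. It is a tower of vector bundle stacks of extensions, and the direct sum is a section. So $K(\fE)=K(\fB)$, and we may form the rank relations with the filtered bundles.

Call a bundle \emph{nonpositive} if on every component it is a sum of line bundles of degrees at most zero. The stack $[\ol M/GL_N]$ is the open substack of $\fE$ where $S_k$ is trivial on the curve. As $S_k$ has degree zero on each component, this is the locus where all $S_i$ are nonpositive. Let $Z$ be its complement. If $S_i$ is nonpositive, a nonzero section of it on $C_v$ vanishes nowhere. Then $\cV_i$ is a vector bundle of rank $d_{v,i}$ placed in degree $-1$. Its $l$--th symmetric power is a shifted exterior power, which vanishes for $l>d_{v,i}$. Thus the rank relations have classes in $G_0(Z)$, and we show that they span it.

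Stratify $Z$ by the tree $\tau$ and by the first index $i$ for which $S_i$ fails to be nonpositive. Let $Z'$ be the pullback of such a stratum to $\fB'_\tau$. By Lemma 2.1, it is enough to span its equivariant $G_0$ by transfers of null monomials. For a nonempty set $A$ of vertices, let $Z_A\to Z'$ parametrize lines
$$\ell_v\subset H^0(C_v,S_i(-q_v)),\qquad v\in A.$$
Stratify $Z'$ by the set of vertices where this space of sections is nonzero, and apply Lemma 1.1. It follows that the transfers of classes from the $Z_A$ span.

For $c\gg0$, the complex $R\Gamma(C_v,S_i(-q_v))$ is represented by
$$U_v=H^0(C_v,S_i(cq_v))\longrightarrow U'_v=H^0(S_i(cq_v)|_{(c+1)q_v}).$$
Over the locus where $S_{i-1}$ is nonpositive, $Z_A$ is therefore the zero locus of a section of $\bigoplus_{v\in A}U'_v\otimes\ell_v^{-1}$ on $\prod_{v\in A}\PP(U_v)$.

\begin{claim}
This section is transverse, and $Z_A$ is generated by the basic family and the bundles $\ell_v^{\pm1}$.
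\end{claim}

A generator $s_v$ of $\ell_v$ is not a section of $S_{i-1}(-q_v)$. So the map $\phi\mapsto(\phi s_v)_v$, from the sheaf of filtered endomorphisms of $S_k$ to $\bigoplus_{v\in A}S_i|_{C_v}(-q_v)$, has cokernel of finite support. It is then onto on $H^1$. The map on $H^1$ is the derivative of our section along deformations of the filtered bundle, taken modulo the images of the $U_v$. This proves transversality.

For generation we modify the construction in Proposition 2.2. For $v\in A$, step (3) is applied to the sheaf $\cG_v=E_i|_{C_v}/\ell_v(q_v)$. We also choose the line $\ell_v$, and recover $E_i|_{C_v}$ as a locally free extension of $\cG_v$ by $\ell_v(q_v)$. After gluing, we choose the extensions $S_2,\dots,S_k$ in turn, imposing the open condition on $S_{i-1}$. The extension $S_i$ must admit lifts of the maps $\ell_v(q_v)\to E_i|_{C_v}$. Such lifts are unique, and they exist exactly when the class of $S_i$ lies in the kernel of
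$$H^1(C,E_i^\vee\otimes S_{i-1})\to\bigoplus_{v\in A}H^1(C_v,S_{i-1}(-q_v))\otimes\ell_v^{-1}.$$
This map is onto for the same reason as above, and its target has constant rank. So every step is elementary. The spaces $H^0(\cG_v(cq_v))$ and their duals are iterated cones of products of basic complexes and the $\ell_v^{\pm1}$. Lemma 1.2 gives the claim.

Thus we need only consider basic monomials tensored with $\bigotimes_{v\in A}\ell_v^{-l_v}$. The Koszul complex of $\ell_v\subset U_v$ resolves $\cO$ by the bundles $\Lambda^jU_v\otimes\ell_v^{-j}$ with $j\geq1$. Tensor repeatedly with these resolutions, for all $v\in A$. Since $U_v$ is an iterated cone of basic complexes, Lemma 1.2 allows us to assume that all $l_v$ are large. By transversality, the structure sheaf of $Z_A$ has a Koszul resolution. The pushforward of $\bigotimes\ell_v^{-l_v}$ is then
$$\bigotimes_{v\in A}\Sym^{l_v}[(U'_v)^\vee\to U_v^\vee]=\bigotimes_{v\in A}\Sym^{l_v}\cV_i|_{q_v}.$$
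We obtain null monomials, as required.
\end{proof}

Let $T\subset GL_N$ be the diagonal torus.

\begin{lemma}
The $R(T)$--module $K([\ol M/T])$ is projective. The group $K(\ol M)$ is free of finite rank, and the pairing $(x,y)\mapsto\chi(xy)$ on it is unimodular.
\end{lemma}

\begin{proof}
We use the diagonal argument of Ellingsrud and Str\o mme \cite{ES}. The stack $[(\ol M\times\ol M)/T]$ is elementary over $\fB\times\fB\times BT$. By Proposition 2.2, the class of the diagonal is a finite sum $\sum a_j\boxtimes b_j$. Hence $x=\sum\chi(xa_j)b_j$ for every $x$, with $\chi$ taking values in $R(T)$. This exhibits $K([\ol M/T])$ as a summand of a free module. The same identity without $T$ gives the other assertions.
\end{proof}

The next lemma is a splitting principle.

\begin{lemma}
A class $x\in K(\fB)$ with $\iota^*x=0$ vanishes on $[\ol M/GL_N]$.
\end{lemma}

\begin{proof}
By the projective bundle formula, it is enough to show that $x$ vanishes on $[\ol M/T]$. Let $\Sigma\subset X$ be the union of the $T$--orbits of dimension at most one. Each invariant curve joins two coordinate flags related by a transposition $(ab)$. On it,
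$$\bigoplus_iE_i=\cO(-1)\oplus\cO(1)\oplus\bigoplus_{c\neq a,b}\cO\, e_c,$$
and each summand lies in one $E_i$. At the fixed points these summands are the weight lines. Since $\Sigma$ is locally a union of coordinate axes, the decompositions glue up to order. So there is an equivariant finite \'etale cover $\Sigma'\to\Sigma$ on which each $E_i$ is a sum of equivariant line bundles.

Let $F\subset\ol M$ be the stack of maps to $\Sigma$, and $F'\to F$ the stack of their lifts to $\Sigma'$. This is a finite \'etale cover, because the curves are simply connected. The map $[F'/T]\to\fB$ factors through $\iota$, so $x$ pulls back to zero on $[F'/T]$.

We show that the cokernel of $f_*:G_0([F'/T])\to K([\ol M/T])$ is a torsion $R(T)$--module, by the argument of Thomason's concentration theorem \cite{T2}. By noetherian induction, it is enough to treat a dense invariant open part of each integral invariant closed substack $Y\subset\ol M$.

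Suppose that $T$ acts nontrivially on the coarse space of $Y$, which is projective. Then some dense invariant open part carries an invertible function of nontrivial weight $t$, and $1-t$ kills its equivariant $G_0$.

Otherwise the maps in $Y$ have invariant images, so $Y\subset F$. An automorphism of a genus zero stable map fixes a point of the curve, and therefore fixes every lift to $\Sigma'$. So the cover $F'|_Y$ descends to the coarse space, where $T$ acts trivially on it. Hence $f_*\cO$ is an equivariantly trivial bundle on a dense open part of $Y$. There $f_*f^*$ is multiplication by a positive integer.

In particular $r\cdot1=f_*y$ for some nonzero $r\in R(T)$ and some $y$. Then $rx=f_*(y\cdot f^*x)=0$, and $x=0$ by Lemma 4.2.
\end{proof}

\begin{notation}
Decorated trees and rank relations for $G=\prod GL_{r_i}$ have characters in $\cR$. They are given by (2.1), with $E_i$ the sum of the $L_a$ in the $i$--th block, with $c$ running over contractions compatible with the block sums, and with $\cV_i$ replaced by $\kappa_v(S_i)^\vee\oplus S_i^\vee[1]$. Indeed, these are the characters of complexes on $\fV$ whose restrictions to $\fP$ have the same classes as the pullbacks by $\iota$.

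Let $\cU\subset\cR/\cC$ be the span of the characters of these decorated trees, and $\cI_X$ the span of those of the rank relations. Let $w_j$ be the character of $\Lambda^j\kappa(S_k)$ on the tree with one vertex. For complete flags, $\cU$ is all of $\cR/\cC$.
\end{notation}

\begin{theorem}
Let $X$ be any $SL_N$--flag variety, $d$ any curve class and $m\geq0$. Then $\cU$ is a subring of $\cR/\cC$, the group $\cI_X$ is an ideal of $\cU$, and the tautological classes give ring isomorphisms
\begin{gather*}
\cU/\cI_X\cong K([\ol M_{0,m}(X,d)/GL_N]),\\
\cU\Big/\Big(\cI_X,\ w_j-\tbinom Nj\ (1\leq j\leq N)\Big)\cong K(\ol M_{0,m}(X,d)).
\end{gather*}
\end{theorem}

\begin{proof}
By Proposition 2.2 and Theorem 2.4, $\cU=\iota^*K(\fB)$. By Lemma 4.3, the surjection of Lemma 4.1 factors through $\cU$. This gives the first isomorphism. The projective bundle formula gives
$$K([\ol M/T])=K([\ol M/GL_N])\otimes_{R(GL_N)}R(T).$$
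The stack $\ol M$ is obtained from $[\ol M/T]$ by taking the total spaces of $N$ line bundles and removing their zero sections. Hence $K(\ol M)=K([\ol M/T])\otimes_{R(T)}\ZZ$, which is the second isomorphism.
\end{proof}

\begin{corollary}
Assume that $\ol M$ is nonempty. Let $A$ be the ring presented in Theorem 3.1, or the second ring in Theorem 4.4, and let $\mathfrak m\subset A\otimes\QQ$ be the ideal of classes of rank zero. Then $A$ is a free abelian group of finite rank. For $s>\dim\ol M$, the Chern character gives isomorphisms
$$(A\otimes\QQ)/\mathfrak m^s\cong A^*(\ol M)_\QQ\cong H^*(\ol M,\QQ).$$
\end{corollary}

\begin{proof}
The first assertion is Lemma 4.2. For a smooth quotient stack $[Y/GL_a]$, the Chern character identifies the completion of $K([Y/GL_a])\otimes\QQ$ at the augmentation ideal of $R(GL_a)$ with the completed rational Chow ring \cite{EG}. Here $A\otimes\QQ$ is Artinian. The Chow ring is local, since $\ol M$ is connected \cite{KP}, and the $s$--th power of its maximal ideal is zero. So it is the stated quotient. It agrees with the cohomology ring by \cite{O}, or by applying the Chern character to the diagonal in Lemma 4.2.
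\end{proof}

For other groups, the transversality used in Lemma 4.1 fails in general. The following part of the result survives.

\begin{proposition}
Let $\mathbf G$ be simply connected and semisimple, with Borel subgroup $\mathbf B$ and parabolic subgroup $\mathbf P\supset\mathbf B$.

(i) The ring $K(\ol M_{0,m}(\mathbf G/\mathbf B,d))$ is the quotient of $\cR$ by the radical of the Euler pairing. Here $\cR$ is formed with the stable trees of class $d$ and the line bundles of the fundamental weights.

(ii) The group $K(\ol M_{0,m}(\mathbf G/\mathbf P,d))$ is free, with unimodular pairing. It is spanned by the pushforwards of the tautological classes from $\ol M_{0,m}(\mathbf G/\mathbf B,d')$, for one lift $d'$ of $d$.
\end{proposition}

\begin{proof}
(i) The stack of curves with a $\mathbf B$--bundle is elementary over $\fP$, by the central series of the unipotent radical. The trivial $\mathbf G$--bundle is rigid in genus zero, so $[\ol M/\mathbf G]$ is open in this stack. For a maximal torus $T$ of $\mathbf G$, the ring $K([\ol M/T])$ is generated by $K([\ol M/\mathbf G])$ and $R(T)$ \cite{Me}. Hence $\cR\to K(\ol M)$ is onto. The same argument for $\ol M\times\ol M$ decomposes the diagonal, and the pairing is unimodular as in Lemma 4.2.

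(ii) By \cite{W} there is a class $d'$ such that the lifts of class $d'$ of a general map $\PP^1\to\mathbf G/\mathbf P$ form a rational variety. Both moduli stacks are irreducible \cite{KP}, so the map $f$ between them is surjective with rational general fiber. A projective morphism with these properties between varieties with rational singularities satisfies $f_*\cO=\cO$ (\cite{Ko}, Theorem 7.1). Apply this over \'etale charts of the target, with the source replaced by its coarse space. It follows that $f_*$ and $(f\times f)_*$ are onto in $K$--theory, and the diagonal decomposes again.
\end{proof}

\end{document}
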